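\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{Scaling Inequalities for Drifting Passive Scalars\\ in Any Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove inequalities for the structure-function exponents of a passive scalar which is
carried by an incompressible velocity $v$ and also drifts at a constant velocity $U$, as a
settling sediment does. Eyink showed that anomalous dissipation requires
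$2\zeta_p(\theta)/p+\zeta_q(v)/q\le1$ when $2/p+1/q=1$, and this bound is now known to be
optimal. We show that, for almost every $U$, the exponent $\zeta_q(v)$ may be replaced by
$\zeta_{q+1}(v)$, provided that $0<\zeta_{q+1}(v)<q$. No assumption is made on the
statistics, time correlations or dynamics of $v$, so the result covers Navier-Stokes
turbulence as well as synthetic flows. For Kolmogorov velocity exponents it gives
$\zeta_p(\theta)\le p/6+1/3$, which excludes the Obukhov-Corrsin value at every order $p>2$.
For an intermittent velocity with $\zeta_3(v)=1$ it gives $\zeta_4(\theta)\le1$. A refined
form, involving the intermittency of the scalar dissipation, improves in the same way an
inequality of De Rosa, Drivas, Inversi and Isett.
\end{abstract}

\section{Introduction}

Several old questions about the mixing of a scalar by a rough velocity field have recently
received rigorous answers \cite{DEIJ,CCS,AV,BSW,DL,FM}. We consider the advection equation
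in the form
\be \partial_t\theta+(U+v)\cdot\nabla\theta=\kappa\triangle\theta+f \lb{PS} \ee
on the unit torus $\T^d$, $d\ge2$, for $0\le t\le1$. Here $v$ is incompressible, $f$ is a
source and $U$ is a constant vector. An ordinary tracer has $U=0$. A nonzero $U$ describes
particles of negligible inertia which sink or rise through the fluid \cite{Max}. We wish to
bound the exponents in
$\langle|\Delta_\ell\theta|^p\rangle\sim\ell^{\zeta_p(\theta)}$, when the dissipation
$\chi=\kappa\langle|\nabla\theta|^2\rangle$ stays positive as $\kappa\to0$. We write
$\sigma_p=\zeta_p/p$ and use the same notation for the velocity. The theory of Obukhov
\cite{Obu} and Corrsin \cite{Corr} gives $\zeta_p(\theta)=p/3$ when $\zeta_q(v)=q/3$.

The basic exact constraint is due to Eyink \cite{Ey}, who extended a result of Constantin and
Procaccia \cite{CP}. From Yaglom's relation \cite{Yag} he obtained
\be 2\sigma_p(\theta)+\frac{\zeta_q(v)}{q}\le1,\qquad \frac2p+\frac1q=1. \lb{old} \ee
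For $2/p+1/q=1/r$ he showed that the same holds with $1+\tau_r(X)/r$ on the right, where
$\tau_r(X)$ is the moment exponent of the local scalar flux. De Rosa, Drivas, Inversi and
Isett \cite[Cor.~5.5]{DDII} later gave a refinement in terms of the dissipation itself. If
the dissipation has a singular part on a space-time set of dimension $D$, then
\be 2\sigma_p(\theta)\le\Big(1-\frac{\zeta_q(v)}q\Big)
\Big(1-\Big(1-\frac1r\Big)(d+1-D)\Big). \lb{DDII} \ee
These results hold for every $U$, and Eq.(\ref{old}) cannot be improved in general. Colombo,
Crippa and Sorella \cite{CCS} constructed $C^h$ velocities which dissipate scalars of any
regularity below $(1-h)/2$ in a time-integrated H\"older norm. Burczak, Sz\'ekelyhidi and Wu
\cite{BSW} achieved this uniformly in time for $h<1/3$.

Our aim is to show that a stronger inequality holds outside a null set of drifts. For any
velocity with $0<\zeta_{q+1}(v)<q$, for $2<p<\infty$ and for almost every $U$, we prove that
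\be 2\sigma_p(\theta)+\frac{\zeta_{q+1}(v)}{q}\le1,\qquad \frac2p+\frac1q=1. \lb{new} \ee
This improves Eq.(\ref{old}) whenever $\zeta_{q+1}(v)>\zeta_q(v)$, as is the case in measured
turbulence and in every rough Gaussian model. The null set depends on the velocity but not on
the scalar or its source. It cannot be omitted, since the examples of \cite{BSW} violate
Eq.(\ref{new}) at $U=0$. For $2/p+1/q=1/r\le1$ we prove the refined form
\be 2\sigma_p(\theta)\le\Big(1-\frac{\zeta_{q+1}(v)}q\Big)\Big(1+\frac{\tau_r(\chi)}r\Big),
\lb{newref} \ee
in which $\tau_r(\chi)\le0$ is the moment exponent of the locally averaged dissipation.

The extra order has a simple origin. A shear wave $a\cos((x_1-ct)/\ell)\,e_2$ displaces a
drifting particle from its mean path by at most a multiple of $a\ell/|U_1-c|$. It can
therefore separate a pair by a distance $\ell$ only if $|U_1-c|=O(a)$, and such drifts occupy
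a fraction of order $a$. This supplies one more power of the velocity increment. The
difficulty is that a rough field contains all scales at once, and that trajectories do not
stay straight for the times over which the cancellation is needed.

The underlying physics is the crossing-trajectories effect of Yudine \cite{Yud} and Csanady
\cite{Csa}. In synthetic turbulence it appears as the sweeping of particles through small
eddies by large ones \cite{CGHKV,TD,EB}. The closest rigorous work known to us is that of
Colombo, Hess-Childs and Rowan \cite{CHR}, who use sweeping to obtain effective Lagrangian
regularity and a uniqueness threshold for random H\"older fields. Bagnara et al.\ \cite{BBDM}
exclude anomalous dissipation for certain random autonomous fields by a geometric argument.
Those results rest on the randomness of the field, whereas ours allow an arbitrary field and
average only over the $d$ components of $U$. In this respect they are nearer to the velocity
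averaging lemmas \cite{GLPS}, and to the work of Champagnat and Jabin \cite{CJ} on Newton's
equation with an $H^{3/4}$ force. We borrow from \cite{CG} the treatment of a field averaged
along a path by Young integration, and from \cite{DE} the representation of dissipation as a
variance along stochastic trajectories.

In Section 2 we bound the probability that a pair of particles changes its separation within a
given time. In Section 3 this bound is used to build a filter adapted to the flow, which
yields Eq.(\ref{new}). Section 4 contains Eq.(\ref{newref}) and a comparison with earlier
bounds and with measured exponents.

\section{Pair-Separation Inequalities}

We fix $1<q<\infty$, $m=q+1$ and $0<\zeta<q$. For now $v$ is deterministic and smooth on
$[0,1]\times\T^d$, and is extended by zero to negative times. It enters the estimates only
through
\be \cW(t)=1+\|v(t)\|_m^m+\int_{|z|<1}\frac{\|\Delta_zv(t)\|_m^m}{|z|^{d+\zeta}}\,dz, \lb{W} \ee
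where $\Delta_zv=v(\cdot+z)-v$. The standard embedding of $W^{s,m}$ in $B^s_{m,\infty}$ gives
$\|\Delta_zv(t)\|_m^m\le C|z|^\zeta\cW(t)$. A {\em window} is an interval $I\subset[-1,1]$ of
length at most one. Paths are lifted to $\R^d$, and $\pi$ is the probability measure
proportional to $e^{-|U|}dx\,dU$ on $\T^d\times\R^d$.

Let $N$ be a fixed integer and $\ell$ a small length. Put $K=\ell^{-1/N}$ and $\Lambda_n=K^n$,
so that $\Lambda_N=1/\ell$. Constants $C$ may depend on $d$, on the exponents and on $N$, and
$K$ is taken large in terms of these. We write $A\lesssim B$ when $A\le CK^cB$ with $c$
{\em independent of $N$}. Such a loss is an arbitrarily small power of $1/\ell$ once $N$ is
chosen large.

Let $G_\Lambda$ be the filter with symbol $\hat G(k/\Lambda)$, where $\hat G$ is smooth and
even, equals one for $|k|\le1/2$ and vanishes for $|k|\ge1$. Set $v^0=0$ and, for
$1\le n\le2N+1$, set $v^n=G_{\Lambda_n}*v$ and $w^n=v^n-v^{n-1}$. Then
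\be \|v-v^n\|_m^m\le C\Lambda_n^{-\zeta}\cW,\qquad \|w^n\|_m^m\le C\Lambda_{n-1}^{-\zeta}\cW.
\lb{bands} \ee
For $n\ge2$ the spectrum of $w^n$ lies in $\Lambda_{n-1}/2\le|k|\le\Lambda_n$.

We need a norm for the accumulated effect of one band near a path. Let $E_n$ be the space of
periodic fields with spectrum in $|k|\le2\Lambda_n$, with the Hilbert norm
\[ \|g\|_{(n)}^2=c_d\int_{\R^d}|g(z/\Lambda_n)|^2(1+|z|)^{-d-1}dz. \]
The constant $c_d$ gives the weight unit mass. Write $T_yg=g(\cdot+y)$ and $a=(d+1)/2$. The
form of the weight and the identity $g=G_{4\Lambda_n}*g$ give
\be \begin{gathered}
|g(0)|\le C\|g\|_{(n)},\qquad \|T_yg\|_{(n)}\le(1+\Lambda_n|y|)^a\|g\|_{(n)},\\
\|T_yg-T_{y'}g\|_{(n)}\le C\Lambda_n|y-y'|\,(1+\Lambda_n|y|+\Lambda_n|y'|)^a\|g\|_{(n)}.
\end{gathered} \lb{transl} \ee
If $x$ is uniformly distributed, then $\E\|T_xg\|_{(n)}^2=\|g\|_2^2$ and
$\E\|T_xg\|_{(n)}^m\le\|g\|_m^m$.

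Define $\alpha\in(1,2)$ by $2/\alpha-1=1/(2N)$. For a path $Y$ in a normed space, $[Y]_I$ is
its $\alpha$-variation, the supremum of $(\sum_i\|Y_{t_{i+1}}-Y_{t_i}\|^\alpha)^{1/\alpha}$
over partitions of $I$. It is bounded by the total variation and is subadditive in $I$. We put
$|Y|_I=\sup_I\|Y\|+[Y]_I$. Since $\alpha<2$, Young's inequality \cite{You,LCL} states that
\be \Big[\int A\,dY\Big]_I\le C_\alpha\,|A|_I\,[Y]_I \lb{Young} \ee
for a continuous path $A$ of linear operators and a continuous path $Y$ in a Banach space.
For $F(t)\in E_n$ and a continuous path $X$, let $[F;X]_{I,n}$ be the $\alpha$-variation on
$I$ of the $E_n$-valued path $\int^tF(s,X_s+\cdot)\,ds$. Finally, put
\[ \cN_n(X;I)=\sum_{j=1}^n\Lambda_j\,[w^j;X]_{I,j}. \]
This measures the strain that $v^n$ accumulates along $X$, with cancellations taken into account.

\begin{lemma}\lb{L1}
For continuous paths $X$ and $y$,
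\[ [F;X+y]_{I,n}\le C(1+\Lambda_n|y|_I)^{a+1}[F;X]_{I,n}. \]
In particular, there is $C_1\ge1$ such that $\cN_n(X+y;I)\le C_1\cN_n(X;I)$ whenever
$\Lambda_n|y|_I\le1$.
\end{lemma}
\begin{proof}
Apply Eq.(\ref{Young}) with $A_t=T_{y_t}$, and use Eq.(\ref{transl}).
\end{proof}

\begin{lemma}\lb{L2}
Let $X,X'$ be absolutely continuous paths, let $y=X'-X$, and define $H$ by
$\dot y=v^n(t,X')-v^n(t,X)+\dot H$. Suppose that $\cN_n(X;I)\le1/K$ and that
$b=|y_{t_0}|+[H]_I\le3/\Lambda_n$ for some $t_0\in I$. Then
\[ |y|_I\le3b,\qquad [y-H]_I\le C\,\cN_n(X;I)\,b. \]
\end{lemma}
\begin{proof}
Let $I'\ni t_0$ be the largest subinterval on which $|y_t|\le10/\Lambda_n$. Apply
Eq.(\ref{Young}) to each band $w^j$, $j\le n$, with $A_tg=g(y_t)-g(0)$. By Eq.(\ref{transl}),
$|A|_{I'}\le C\Lambda_j|y|_{I'}$, so that $[y-H]_{I'}\le C\cN_n(X;I)|y|_{I'}$. Hence
$|y|_{I'}\le2b+CK^{-1}|y|_{I'}$, which gives $|y|_{I'}\le3b\le9/\Lambda_n$. By continuity
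$I'=I$.
\end{proof}

The average over $U$ enters through the next lemma. Let $X^n$ be the trajectory of $U+v^n$
which starts at $x$ at the left end of $I$, with $(x,U)$ distributed according to $\pi$. By
incompressibility, $(X^n_t,U)$ has law $\pi$ at every time.

\begin{lemma}\lb{L3}
Let $0\le n<2N$, and let $F(t)$ be independent of $U$, with spectrum in
$\Lambda_{n+1}/4\le|k|\le2\Lambda_{n+2}$. Then
\[ \cV(I,\eta):=\E\Big({\bf 1}\{\cN_n(X^n;I)\le\eta\}\,[F;X^n]_{I,n+2}^2\Big) \]
satisfies $\cV(I,K^{-2})\lesssim\Lambda_{n+1}^{-1}\int_I\|F(t)\|_2^2\,dt$.
\end{lemma}
\begin{proof}
We drop the index $n+2$ from the brackets. Let $M$ be the power of two with
$K^{1/4}/2<M\le K^{1/4}$, and put $\rho=20M/\Lambda_{n+1}$. Divide $I=[s,s+\tau]$ into $M$
equal intervals $J$. For $\omega=(\omega_1,\omega_2)\in\R^{2d}$ set
\[ y^\omega_t=\rho(\omega_1+t'\omega_2),\qquad t'=(t-s)/\tau. \]
Choose a real Schwartz function $\psi$ on $\R^{2d}$ with $\psi\ge1$ on the unit ball and with
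Fourier transform supported in the unit ball.

{\em Step 1: straight perturbations.} We claim that, for any continuous path $X$,
\be \int\psi^2\,[F;X+y^\omega]_I^2\,d\omega\le CM^{2/\alpha-1}\sum_J
\int\psi^2\,[F;X+y^\omega]_J^2\,d\omega. \lb{free} \ee
Write $Y^\omega_B=\int_BF(t,X_t+y^\omega_t+\cdot)\,dt$ for $B\subset I$. The Fourier transform
in $\omega$ of $\psi Y^\omega_J$ is supported within distance one of the points
$\rho(k,t'k)$, with $t\in J$ and $k$ in the spectrum of $F$. If two such unit balls meet, for
times $t_1$ and $t_2$, then $\rho|k||t_1'-t_2'|\le4$. As $\rho|k|\ge5M$, this is impossible
for distinct, non-adjacent intervals $J$. Treating even and odd intervals separately, we get
\be \int\psi^2\|Y^\omega_B\|^2d\omega\le2\sum_{J\subset B}\int\psi^2\|Y^\omega_J\|^2d\omega
\lb{orth} \ee
for every union $B$ of intervals $J$.

We now use the Rademacher-Menshov decomposition, as in \cite{LL}. Any subinterval of $I$
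consists of at most two pieces lying within single intervals $J$, and of at most two dyadic
blocks of each generation $0\le i\le\log_2M$. Minkowski's inequality therefore gives
\[ [F;X+y^\omega]_I\le2\Big(\sum_J[F;X+y^\omega]_J^\alpha\Big)^{1/\alpha}
+2\sum_i\Big(\sum_{|B|=2^{-i}\tau}\|Y^\omega_B\|^\alpha\Big)^{1/\alpha}. \]
Passing from $\ell^\alpha$ to $\ell^2$ costs $M^{1/\alpha-1/2}$ in the first term and
$2^{i(1/\alpha-1/2)}$ in generation $i$. Take the norm in $L^2(\psi^2d\omega)$, use
Eq.(\ref{orth}) and sum the geometric series. This proves Eq.(\ref{free}).

{\em Step 2: true trajectories.} Suppose that $\tau\ge M\rho$ and $\eta\le K^{-3/2}$. Let
$X=X^n$ have data $(x,U)$, and let $X^\omega$ be the trajectory with data
$(x+\rho\omega_1,U+\rho\omega_2/\tau)$. Assume that $\cN_n(X;I)\le C_1\eta$. For
$|\omega|\le M$, Lemma \ref{L2} applies with $b\le2M\rho\le40K^{1/2}/\Lambda_{n+1}$. It gives
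\[ |X^\omega-X|_I\le1/\Lambda_n,\qquad |X^\omega-X-y^\omega|_I\le C/\Lambda_{n+2}. \]
By Lemma \ref{L1}, the first bound implies $\cN_n(X^\omega;I)\le C_1\cN_n(X;I)$. The second
implies that $[F;X^\omega]$ and $[F;X+y^\omega]$ are comparable, on $I$ and on each $J$. For
$|\omega|>M$ we have $\Lambda_{n+2}|y^\omega|_I\le C|\omega|^6$. Lemma \ref{L1} then gives
$[F;X+y^\omega]_J\le C|\omega|^{6(a+1)}[F;X]_J$, and $\psi$ absorbs this growth. Thus
Eq.(\ref{free}) yields
\[ \int_{|\omega|\le1}[F;X^\omega]_I^2\,d\omega\le CM^{2/\alpha-1}\sum_J\Big(
\int_{|\omega|\le M}\psi^2\,[F;X^\omega]_J^2\,d\omega+[F;X]_J^2\Big). \]

Integrate this over the set of $(x,U)$ where $\cN_n(X;I)\le C_1\eta$. That set is contained in
$\{\cN_n(X^\omega;J)\le C_1^2\eta\}$. Exchanging the roles of $X$ and $X^\omega$ shows that it
contains $\{\cN_n(X^\omega;I)\le\eta\}$. Since $M\rho/\tau\le1$, the shift of the data changes
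the density of $\pi$ by at most a factor $e$. Hence
\be \cV(I,\eta)\le CM^{2/\alpha-1}\sum_J\cV(J,C_1^2\eta). \lb{rec} \ee

{\em Step 3: iteration.} Start from $\eta=K^{-2}$ and apply Eq.(\ref{rec}) until the intervals
are shorter than $M\rho$. The number $i$ of steps satisfies $M^i\le\Lambda_{n+1}\le K^{2N}$.
Thus $i\le10N$, the thresholds stay below $K^{-3/2}$, and the accumulated factor is at most
$CK$. On a final interval $J$ the Cauchy-Schwarz inequality gives
\[ \E[F;X]_J^2\le|J|\int_J\|F\|_2^2\,dt\le20K^{1/2}\Lambda_{n+1}^{-1}\int_J\|F\|_2^2\,dt. \]
Summation over $J$ completes the proof.
\end{proof}

The lemma controls a band along the trajectories of the field two levels below it. We can
therefore add the bands one at a time.

\begin{proposition}\lb{P1}
For every window $I$ and $1\le n\le2N$,
\[ \PP\big(\cN_n(X^n;I)>K^{-2}\big)\lesssim\Lambda_n^{q-\zeta}|I|^{q-1}\int_I\cW\,dt. \]
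\end{proposition}
\begin{proof}
Let all the $X^j$ have the same data, and put
\[ Z_j=\cN_{j+1}(X^j;I),\qquad b_j=\Lambda_{j+2}[w^{j+2};X^j]_{I,j+2}. \]
Suppose that $Z_j\le K^{-2}$. Apply Lemma \ref{L2} at level $j+1$ to $X^j$ and $X^{j+1}$, for
which $\dot H=w^{j+1}(t,X^j)$. It gives
$|X^{j+1}-X^j|_I\le CZ_j/\Lambda_{j+1}\le1/\Lambda_{j+2}$. Lemma \ref{L1} then gives
$Z_{j+1}\le C_1(Z_j+b_j)$. Since $(2C_1)^{2N}\le K$, induction shows that $Z_n\le K^{-2}$
unless one of the events
\[ \{Z_0>K^{-3}\},\qquad \{Z_j\le K^{-2},\ b_j>K^{-3}\},\quad 0\le j<n, \]
occurs. Chebyshev's inequality with exponent $q$, together with Eq.(\ref{bands}), shows that
the first has probability $\lesssim|I|^{q-1}\int_I\cW$.

For the others, write $w=w^{j+2}$ and split it at the amplitude
$A=c_0K^{-3}/(\Lambda_{j+2}|I|)$. The filter
$\tilde G=G_{2\Lambda_{j+2}}-G_{\Lambda_{j+1}/2}$ reproduces $w$. Put
$F=\tilde G*(w{\bf 1}_{|w|>A})$, which has the spectrum required in Lemma \ref{L3}. Then
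\[ \|w-F\|_\infty\le CA,\qquad \|F\|_2^2\le CA^{1-q}\|w\|_{q+1}^{q+1}. \]
For a small constant $c_0$, the part $w-F$ contributes at most $K^{-3}/2$ to $b_j$. By Lemma
\ref{L3}, Chebyshev's inequality and Eq.(\ref{bands}), the event with index $j$ has probability
\[ \lesssim\Lambda_{j+2}^2\,\Lambda_{j+1}^{-1}\,A^{1-q}\,\Lambda_{j+1}^{-\zeta}\int_I\cW
\lesssim\Lambda_{j+1}^{q-\zeta}|I|^{q-1}\int_I\cW. \]
Sum over $j$, using $\zeta<q$, and note that $\cN_n(X^n;I)\le Z_n$.
\end{proof}

We now restore the small scales and the molecular diffusion. Let $0<\kappa\le\ell^4$ and let
\[ dx_t=(U+v(t,x_t))\,dt+\sqrt{2\kappa}\,dW_t,\qquad \gamma_t=x_t-\sqrt{2\kappa}\,W_t. \]
Here $(x_0,U)$ has law $\pi$ and $W$ is an independent Brownian motion, set to zero for $t<0$.
Given $U$ and $W$, the path $\gamma$ solves an incompressible ordinary differential equation.
Hence $\gamma_t$ is uniform on $\T^d$ given $U$ and $W$. Define $H^n$ by
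$\dot\gamma=U+v^n(t,\gamma)+\dot H^n$. For $n\le2N$,
\be \E|\dot H^n_t|^m\le C(\kappa^{\zeta/2}+\Lambda_n^{-\zeta})\cW(t)\le
C\Lambda_n^{-\zeta}\cW(t). \lb{Hn} \ee
Call $\gamma$ {\em regular on $I$} if $\cN_N(\gamma;I)\le1/K$ and $[H^N]_I\le\ell/K$.

Suppose that $\gamma$ and $\gamma'$ have the same drift, are both regular on $I$, and are
within distance $2\ell$ on the torus at some time in $I$. Lemma \ref{L2} then gives
\be [\gamma'-\gamma]_I\le C\ell/K. \lb{pair} \ee
The separation of a regular pair is thus almost frozen.

\begin{proposition}\lb{P2}
For every window $I$,
\[ \PP(\gamma\mbox{ is not regular on }I)\lesssim\ell^{\zeta-q}|I|^{q-1}\int_I\cW\,dt. \]
\end{proposition}
\begin{proof}
Let $N\le n\le2N$ and let $J$ be a window. Call $J$ {\em $n$-calm} if the trajectory $X$ of
$U+v^n$ which leaves $\gamma$ at the left end of $J$ has $\cN_n(X;J)\le K^{-2}$. Call $J$
{\em $n$-quiet} if $[H^n]_J\le1/(K\Lambda_n)$. If both hold, Lemmas \ref{L2} and \ref{L1} give
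$\cN_n(\gamma;J)\le C_1K^{-2}$. Since $\dot H^{n-1}=\dot H^n+w^n(t,\gamma)$, it follows that
\be [H^{n-1}]_J\le2/(K\Lambda_n). \lb{down} \ee
It also follows that $\gamma$ is regular on $I$ if $I$ is $N$-calm and $N$-quiet. Proposition
\ref{P1} bounds the probability that $I$ is not $N$-calm, so only quietness remains.

Define the integer $g$ by
\be 2^{-g}\le\ell^{d+m+1}<2^{1-g}, \lb{g} \ee
and consider the dyadic subintervals of $I$ of generations $0,\dots,g$. For such an interval
$J$, let $B_n(J)$ count those contained in $J$ which are not $n$-calm, and let $Q_n(J)$ count
those which are not $n$-quiet. Let $\Omega$ be the event that all intervals of generation $g$
are $n$-calm and $n$-quiet for all $N\le n\le2N$. Bound the $\alpha$-variations by total
variations and use Chebyshev's inequality with exponent $m$. By Eqs.(\ref{bands}) and
(\ref{Hn}), and since $2^{-g}\le\ell^4$ and $m\le2q$,
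\[ \PP(\Omega^c)\lesssim\ell^{-2m}(2^{-g}|I|)^q\int_I\cW\le|I|^{q-1}\int_I\cW. \]

On $\Omega$, the maximal dyadic subintervals of $J$ which are both $n$-calm and $n$-quiet form
a partition of $J$. They are the leaves of a binary tree whose other vertices are counted by
$B_n(J)+Q_n(J)$, so there are at most $1+B_n(J)+Q_n(J)$ of them. By Eq.(\ref{down}) and
subadditivity, $J$ can fail to be $(n-1)$-quiet only if $B_n(J)+Q_n(J)\ge K/4$. Summing over
each generation gives
\[ Q_{n-1}(I)\le\frac{4(g+1)}K\big(B_n(I)+Q_n(I)\big). \]
Since $(g+1)^N\le CK$, iteration yields
\be Q_N(I)\lesssim K^{-N}Q_{2N}(I)+\sum_{n=N+1}^{2N}K^{N-n}B_n(I)\qquad\mbox{on }\Omega.
\lb{count} \ee

The intervals of generation $i$ have length $2^{-i}|I|$, and
$(\sum_J{\bf 1}_J)^q\le2^{i(q-1)}\sum_J{\bf 1}_J$ for any $2^i$ indicator variables. Proposition
\ref{P1} therefore gives
\[ \E\big(K^{N-n}B_n(I)\big)^q\lesssim\ell^{-q}\Lambda_n^{-\zeta}|I|^{q-1}\int_I\cW. \]
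Also $Q_{2N}(I)\le(g+1)K\Lambda_{2N}\int_I|\dot H^{2N}|\,dt$. By Eq.(\ref{Hn}),
\[ \E\big(K^{-N}Q_{2N}(I)\big)^q\lesssim\ell^{-q}\,\ell^{2\zeta q/m}\,|I|^{q-1}\int_I\cW. \]
Both right sides are at most $\ell^{\zeta-q}|I|^{q-1}\int_I\cW$. If $I$ is not $N$-quiet then
$Q_N(I)\ge1$, so Eq.(\ref{count}) completes the proof.
\end{proof}

For comparison, Chebyshev's inequality alone bounds the probability of a relative displacement
$\ell$ within a time $\tau$ by $(\tau/\ell)^q\langle|\Delta_\ell v|^q\rangle$. Proposition
\ref{P2} keeps the factor $(\tau/\ell)^q$ and replaces the moment, in effect, by that of order
$q+1$.

\section{Yaglom-Type Inequalities}

Yaglom's relation expresses the balance of $[\Delta_z\theta]^2$ at a fixed separation $z$. We
shall use instead a weight on pairs of particles which changes only when the pair really
separates. In the following statement, norms are taken over $[0,1]\times\T^d$ and
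\[ \Theta_\ell^p=\int_{\R^d}\|\Delta_{\ell z}\theta\|_p^p\,e^{-|z|}\,dz,\qquad
\phi_\kappa(t,x)=\E\,\phi(t,x-\sqrt{2\kappa}\,W_{1-t}). \]

\begin{proposition}\lb{P3}
Let $p<\infty$, $2/p+1/q=1/r\le1$, $1/r+1/r'=1$ and $\epsilon>0$. There are $C$ and $\ell_0$,
depending only on $d,p,q,\zeta,\epsilon$, such that the following holds for $\ell\le\ell_0$
and $0<\kappa\le\ell^4$. To each $v$ there corresponds a function $\Gamma_\ell(U)\ge0$,
independent of $\theta$ and $f$, with
\be \int\Gamma_\ell(U)^q\,e^{-|U|}\,dU\le C\ell^{\zeta-q-\epsilon}\int_0^1\cW\,dt. \lb{Gamma} \ee
For every $U$, every smooth solution of Eq.(\ref{PS}), and every Lipschitz $\phi\ge0$ with
$\phi(0,\cdot)=0$,
\be \begin{split}
\iint\phi_\kappa\,\kappa|\nabla\theta|^2\,dx\,dt\le{}&C\Theta_\ell^2\Big(\Gamma_\ell(U)\|\phi\|_{r'}
+(1+|U|+\|v\|_q)\|\nabla_{t,x}\phi\|_{r'}\Big)\\
&+C\Theta_\ell\|f\|_p\|\phi\|_{r'}. \end{split} \lb{local} \ee
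\end{proposition}
\begin{proof}
Replace $t$ by $1-t$ and $(U,v)$ by $(-U,-v)$, keeping the same names. This changes neither
$\pi$ nor $\int_0^1\cW$. The equation becomes
\[ \partial_t\theta+(U+v)\cdot\nabla\theta+\kappa\triangle\theta=-f, \]
and now $\phi(1,\cdot)=0$. Let $(x,\gamma)$ and $(x',\gamma')$ be two copies of the process of
Section 2, independent given $U$. Let $R_t$ be the distance on the torus between $\gamma_t$
and $\gamma'_t$.

{\em Step 1: the filter.} Put $u_t=\min\{1,(2-R_t/\ell)_+\}$. With $g$ as in Eq.(\ref{g}), let
$u^i_t$ be the average of $u$ over $I_i=[t-2^{-i},t]$ for $0\le i\le g$, and let $u^{g+1}=u$.
We discard the small fluctuations of $u$ by soft thresholding \cite{DJ}. Let
$\lambda=1/(4(g+1))$ and $S(y)={\rm sign}(y)(|y|-\lambda)_+$, and define
\[ \Psi=u^0+\sum_{i=0}^gS(u^{i+1}-u^i),\qquad \Phi=(\Psi-\tfrac12)_+. \]
The process $\Phi$ is adapted and has Lipschitz paths. Since $|\Psi-u|\le1/4$, we have
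$0\le\Phi\le1$, and $\Phi_t\ge1/4$ when $R_t\le\ell$. Both $\Phi_t$ and $\dot\Phi_t$ vanish
when $R_t>2\ell$. We claim that
\be \ell^{-d}\,\E\int_0^1|\dot\Phi_t|^q\,dt\lesssim\ell^{\zeta-q}\int_0^1\cW\,dt. \lb{Phi} \ee

The term $u^0$ has derivative at most one, and $\PP(R_t\le2\ell)\le C\ell^d$. For $i<g$, the
derivative of $S(u^{i+1}-u^i)$ is at most $3\cdot2^i$. It vanishes if the oscillation of $u$ on
$I_i$ is less than $\lambda$. By Eq.(\ref{pair}) this is so when $R_t\le2\ell$ and both paths
are regular on $I_i$, because $C/K<\lambda$. Now $\gamma'_t$ is uniform given $U$, $x_0$ and
$W$, and the same holds with the copies exchanged. By Proposition \ref{P2}, the $q$th moment
of this derivative on $\{R_t\le2\ell\}$ is therefore
\[ \lesssim2^{iq}\,\ell^d\,\ell^{\zeta-q}\,2^{-i(q-1)}\int_{I_i}\cW
=\ell^{d+\zeta-q}\,\frac1{|I_i|}\int_{I_i}\cW. \]
Its integral over $t$ is $\lesssim\ell^{d+\zeta-q}\int_0^1\cW$.

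For $i=g$, put $\beta_t=(|v(t,x_t)|+|v(t,x'_t)|)/\ell$ and let $\bar\beta_t$ be its average over
$I_g$. The derivative is at most $\beta+\bar\beta$, and it vanishes unless
$2^{-g}\bar\beta\ge\lambda$. Its $q$th power is thus at most
$2^{-g}\lambda^{-1}(\beta+\bar\beta)^m$. The expected time integral of this is at most
$Cg2^{-g}\ell^{-m}\int_0^1\cW\le C\ell^d\int_0^1\cW$. There are only $O(\log K)$ terms in
$\Psi$, so Eq.(\ref{Phi}) follows.

Let $\Gamma_\ell(U)^q$ be the left side of Eq.(\ref{Phi}) conditioned on $U$. Choosing $N$
large gives Eq.(\ref{Gamma}).

{\em Step 2: the balance.} Now fix $U$. Put $\Xi_t=\Phi_t\,\phi(t,\gamma_t)$ and
$\Delta_t=\theta(t,x_t)-\theta(t,x'_t)$. By It\^o's formula, up to a martingale,
\[ d\Delta^2=2\kappa\big(|\nabla\theta(t,x)|^2+|\nabla\theta(t,x')|^2\big)dt
-2\Delta\big(f(t,x)-f(t,x')\big)dt. \]
The weight $\Xi$ is adapted and absolutely continuous, with $\Xi_0\ge0$ and $\Xi_1=0$. Hence
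\be 2\kappa\,\E\int_0^1\Xi\,|\nabla\theta(t,x_t)|^2dt\le\E\int_0^1\Big(|\dot\Xi|\Delta^2
+2\Xi\,|\Delta|\,|f(t,x_t)-f(t,x'_t)|\Big)dt. \lb{bal} \ee
Given $W$ and $W'$, the pair $(\gamma_t,\gamma'_t)$ is uniform on $\T^{2d}$. The left side of
Eq.(\ref{bal}) is therefore at least a constant times
$\ell^d\iint\phi_\kappa\,\kappa|\nabla\theta|^2$.

On the right we use the measure $d\mu=\ell^{-d}{\bf 1}\{R_t\le2\ell\}\,dt\,d\PP$, whose mass
is a constant. Under $\mu$, each of $(t,x_t)$, $(t,x'_t)$ and $(t,\gamma_t)$ is uniformly
distributed. At time $t$, the separation $x'_t-x_t$ is a uniform vector in the ball of radius
$2\ell$ plus an independent Gaussian of variance $4\kappa t\le4\ell^2$. It is independent of
$x_t$, and its density is at most $C\ell^{-d}e^{-|z|/\ell}$. Thus
$\|\Delta\|_{L^p(\mu)}\le C\Theta_\ell$. Finally,
\[ |\dot\Xi|\le|\dot\Phi|\,\phi(t,\gamma_t)+{\bf 1}\{R_t\le2\ell\}\,
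(1+|U|+|v(t,x_t)|)\,|\nabla_{t,x}\phi(t,\gamma_t)|. \]
H\"older's inequality for $\mu$, with $2/p+1/q+1/r'=1$, gives Eq.(\ref{local}).
\end{proof}

Smoothness is not essential here. If only $\int_0^1\cW<\infty$, and $f$ and $\theta(0)$ are
bounded, we mollify all three. The solutions converge, strongly in $L^p$ and weakly in
$L^2_tH^1_x$, to the bounded solution in $L^2_tH^1_x$, which is unique by the energy estimate.
The left side of Eq.(\ref{local}) is lower semicontinuous and $\Theta_\ell$ converges. We may
take for $\Gamma_\ell$ the lower limit of the approximating functions, and Fatou's lemma
preserves Eq.(\ref{Gamma}).

We can now state the inequality precisely. Consider diffusivities $\kappa_j\to0$ and
incompressible velocities $v_j$, deterministic or random, which do not depend on $U$. They may,
for example, solve the Navier-Stokes equations with viscosities $\nu_j\to0$. Let $\theta_j$
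solve Eq.(\ref{PS}), in either of the above senses, with sources $f_j$ and initial data which
may depend on $U$. Brackets denote the average over space, time and the ensemble. We assume that
$\langle|v_j|^{q+1}\rangle$, $\langle|\theta_j|^p\rangle$ and $\langle|f_j|^p\rangle$ are
bounded in $j$. We define $\zeta_p(\theta)$ as the supremum of those $s$ for which
$\sup_j\langle|\Delta_z\theta_j|^p\rangle\le C|z|^s$ for small $z$, and likewise for $v$. The
scalar {\em dissipates anomalously} if
\be \liminf_{j\to\infty}\,\big\langle\kappa_j|\nabla\theta_j|^2\,
{\bf 1}_{1/4\le t\le3/4}\big\rangle>0. \lb{anom} \ee
In a steady state this says that the mean dissipation is bounded below.

\begin{theorem}\lb{T1}
Let $1<q<\infty$ and $0<\zeta_{q+1}(v)<q$. There is a Lebesgue-null set ${\cal E}\subset\R^d$,
depending only on $q$ and on the sequence $(v_j,\kappa_j)$, with the following property. If
$U\notin{\cal E}$ and $2/p+1/q=1$, then every scalar which dissipates anomalously satisfies
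\[ 2\sigma_p(\theta)+\frac{\zeta_{q+1}(v)}q\le1. \]
\end{theorem}
\begin{proof}
Take rational $0<\zeta<\zeta_{q+1}(v)$ and $\epsilon>0$. Then $\langle\cW\rangle$ is bounded in
$j$. Consider
\[ \Sigma_j(U)=\sum_\ell\ell^{q-\zeta+2\epsilon}\langle\Gamma_{j,\ell}(U)^q\rangle, \]
summed over dyadic $\ell$ with $\kappa_j^{1/4}\le\ell\le\ell_0$. By Eq.(\ref{Gamma}),
$\int\Sigma_je^{-|U|}dU$ is bounded in $j$. By Fatou's lemma, $\liminf_j\Sigma_j(U)$ is finite
outside a null set. Let ${\cal E}$ be the union of these sets over $\zeta$ and $\epsilon$. For
$U\notin{\cal E}$ there is then a subsequence along which
\be \limsup_j\,\langle\Gamma_{j,\ell}(U)^q\rangle^{1/q}\le C_U\,\ell^{\zeta/q-1-2\epsilon}
\qquad\mbox{for all dyadic }\ell\le\ell_0. \lb{ae} \ee

If $\sigma_p(\theta)=0$ there is nothing to prove. Otherwise take $0<\sigma<\sigma_p(\theta)$,
so that $\langle\Theta_\ell^p\rangle^{1/p}\le C\ell^\sigma$. Use Eq.(\ref{local}) with $r=1$ and
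$\phi=\min(4t,1)$, and apply H\"older's inequality in the ensemble. The lower limit in
Eq.(\ref{anom}) is then at most
\[ C_U\big(\ell^{2\sigma+\zeta/q-1-2\epsilon}+\ell^\sigma\big). \]
This must not tend to zero with $\ell$, so $2\sigma+\zeta/q\le1+2\epsilon$. Let $\sigma$,
$\zeta$ and $\epsilon$ tend to their limits.
\end{proof}

Some special cases are worth recording. For a monofractal velocity, with $\zeta_q(v)=qh$ and
$0<h\le1/2$, the theorem reads
\be \zeta_p(\theta)\le\frac p2(1-h)-h\Big(\frac p2-1\Big),\qquad p>2. \lb{mono} \ee
The first term is the bound of \cite{Ey}, so the second is a strict gain at every order. This
applies to the periodic versions of the Gaussian models discussed there, for any dynamical
exponent. For Kolmogorov scaling, $h=1/3$, we obtain
\be \zeta_p(\theta)\le\frac p6+\frac13. \lb{K41} \ee
Thus a drifting scalar which has the classical spectrum, $\zeta_2(\theta)=1-h$, must scale
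anomalously: $\zeta_p(\theta)<\frac p2\zeta_2(\theta)$ for all $p>2$. Letting $p\to\infty$ in
Eq.(\ref{mono}) shows that the uniform H\"older exponent of the scalar is at most $1/2-h$, in
place of $(1-h)/2$. This is the value suggested by the sweeping argument of \cite{TD}, in which
an eddy of size $\ell$ acts for a time $\ell$ and produces a diffusivity $\ell^{1+2h}$.

\section{Refined Similarity Inequalities}

Because Proposition \ref{P3} is local, it also controls the fluctuations of the dissipation.
For $\delta\le t\le1-\delta$, let $\chi_\delta(t,x)$ be the average of $\kappa|\nabla\theta|^2$
over the cylinder $(t,t+\delta)\times B_\delta(x)$, and set $\chi_\delta=0$ at other times. We
define $\tau_r(\chi)$ as the supremum of those $\tau$ for which
$\liminf_j\langle\chi_\delta^r\rangle\le C\delta^\tau$ for all small $\delta$. Anomalous
dissipation implies $\tau_r(\chi)\le0$ for $r\ge1$. The balance between $\ell$ and $\delta$ in
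the following proof is the one used in \cite{DDII}.

\begin{theorem}\lb{T2}
Let $v$, $q$ and ${\cal E}$ be as in Theorem \ref{T1}, and let $U\notin{\cal E}$. If $p<\infty$
and $2/p+1/q=1/r\le1$, then every scalar which dissipates anomalously satisfies
\[ 2\sigma_p(\theta)\le\Big(1-\frac{\zeta_{q+1}(v)}q\Big)\Big(1+\frac{\tau_r(\chi)}r\Big). \]
\end{theorem}
\begin{proof}
Let $\varphi\ge0$ be smooth, supported in $(-1,2)\times B_3$, and at least one on
$[0,1]\times B_2$. Put $\varphi_\delta=\delta^{-d-1}\varphi(\cdot/\delta)$. Take any $\psi\ge0$
supported in $\delta\le t\le1-\delta$ with $\|\psi\|_{r'}\le1$, and set
$\phi=\psi*\varphi_\delta$. Then $\phi(0,\cdot)=0$, $\|\phi\|_{r'}\le C$ and
$\|\nabla_{t,x}\phi\|_{r'}\le C/\delta$. If $\kappa\le\delta^2$, the Brownian displacement in
$\phi_\kappa$ is less than $\delta$ with probability bounded below. Hence
$\iint\psi\chi_\delta\le C\iint\phi_\kappa\,\kappa|\nabla\theta|^2$. By duality,
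Eq.(\ref{local}) becomes
\[ \|\chi_\delta\|_r\le C\Theta_\ell^2\Big(\Gamma_\ell(U)+\frac{1+|U|+\|v\|_q}\delta\Big)
+C\Theta_\ell\|f\|_p. \]
The function $\Gamma_\ell$ was constructed without reference to $p$ or $r$, so Eq.(\ref{ae})
still applies.

Take the $L^r$ norm in the ensemble and use H\"older's inequality. Choose a dyadic $\ell$ with
$\ell^{1-\zeta/q}$ comparable to $\delta$. For $0<\sigma<\sigma_p(\theta)$ we get
\[ \liminf_j\,\langle\chi_\delta^r\rangle^{1/r}\le
C_U\big(\delta^{-1}\ell^{2\sigma-2\epsilon}+\ell^\sigma\big). \]
By Eq.(\ref{anom}), the left side is bounded below as $\delta\to0$, so the last term may be
absorbed. Thus
\[ \frac{\tau_r(\chi)}r\ge\frac{2\sigma-2\epsilon}{1-\zeta/q}-1. \]
If $\sigma_p(\theta)=0$, the same holds with $\sigma=0$, since the last term is then dominated
by the first. Passing to the limit in $\sigma$, $\zeta$ and $\epsilon$ proves the theorem.
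\end{proof}

To compare with Eq.(\ref{DDII}), take $r>1$ and a deterministic family whose dissipation
converges weakly to a measure. If $\tau<\tau_r(\chi)$, H\"older's inequality bounds the mass of
any $n$ interior cubes of side $\delta$ by $C(n\delta^{d+1})^{1/r'}\delta^{\tau/r}$. A covering
argument then shows that the measure can charge an interior set of Hausdorff dimension $D$ only
if $\tau_r(\chi)\le-(r-1)(d+1-D)$. Theorem \ref{T2} therefore gives Eq.(\ref{DDII}) with
$\zeta_{q+1}(v)$ in place of $\zeta_q(v)$. The refined inequality of \cite{Ey} involves the
flux exponent $\tau_r(X)$ instead, and we make no hypothesis relating it to $\tau_r(\chi)$.

We close with the size of the improvement for real turbulence. The case $p=4$, $q=2$ of Theorem
\ref{T1} is
\be \zeta_4(\theta)\le2-\zeta_3(v), \lb{four} \ee
whereas Eq.(\ref{old}) gives $\zeta_4(\theta)\le2-\zeta_2(v)$. With the values
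$\zeta_2(v)\approx0.71$ and $\zeta_3(v)\approx1$ quoted in \cite{Ey}, the bound falls from
$1.29$ to $1.00$. The Obukhov-Corrsin value is $4/3$. The measurement
$\zeta_4(\theta)\approx0.95$ of \cite{AHGA} lies just below the new bound. It is not a test of
the theorem, however, since it concerns temperature, which has $U=0$.

Three limitations should be stated. The exceptional set may contain $U=0$, so we obtain nothing
new for an ordinary tracer. The gain disappears as $p\to2$, so the bound on the spectral
exponent is unchanged. Finally, we have not shown that Eq.(\ref{new}) is optimal for almost
every $U$. Measurements of fourth-order statistics for a settling scalar would indicate how
closely Eq.(\ref{four}) is approached.

\end{document}
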